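\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\qv}[1]{\langle #1 \rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title[A short proof of the entropy estimate with common noise]{A short proof of the relative entropy estimate for interacting particle systems with common noise}
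\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Nikolaev's bound, uniform in the number of particles, on the relative entropy between the conditional Liouville equation and the tensorized stochastic Fokker--Planck equation. We work directly with weak solutions. The relative entropy is recovered from the ordinary entropy of a mixture of the two solutions, and the interaction is controlled by Pinsker's inequality. No regularity theory, stability theory or exponential law of large numbers is needed. The bound holds almost surely, for every bounded kernel, with an explicit constant that does not depend on the dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We consider \(N\) particles in \(\R^d\) evolving by
\begin{equation} \label{eq: particles}
\Id X_t^{i} = - \frac{1}{N}\sum_{j=1}^N k(X_t^{i}-X_t^{j}) \Id t + \sigma(t,X_t^{i}) \Id B_t^{i} + \nu(t,X_t^{i}) \Id W_t .
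\end{equation}
Each particle has its own Brownian motion \(B^i\), and all of them share the Brownian motion \(W\). The initial positions are independent with density \(\rho_0\), and the kernel \(k\) is bounded but may be discontinuous. Because of the common noise, the particles can only become independent conditionally on \(W\). One therefore compares two random densities: the solution \(\rho^N\) of the conditional Liouville equation, and the tensor power of the solution \(\rho\) of a nonlinear stochastic Fokker--Planck equation.

For \(k \in L^2(\R^d) \cap L^\infty(\R^d)\), Nikolaev~\cite[Theorem 5.3]{Nik24} proved that
\begin{equation} \label{eq: source}
\E \Big( \sup_{0 \le t \le T} \cH(\rho_t^N \vert \rho_t^{\otimes N}) \Big) \le C
\end{equation}
with \(C\) independent of \(N\). His proof has three parts. For smooth coefficients, the regularity theory of stochastic partial differential equations (SPDEs) allows a pointwise computation of the entropy. The resulting error term is bounded by the exponential law of large numbers of Jabin and Wang~\cite{JW18}. Stability theorems for both SPDEs then remove the smoothness. Our aim is to prove~\eqref{eq: source} without any of these tools.

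\subsection{Our contribution}
With \(\delta\) denoting the ellipticity constant of \(\sigma\sigma^{\mathrm T}\), we show in Theorem~\ref{thm: main} that
\[
\sup_{0 \le t \le T} \cH(\rho_t^N \vert \rho_t^{\otimes N}) \le 2 \Big( \exp\big( 2 \norm{k}_{L^\infty}^2 T/\delta \big) - 1 \Big), \quad \P\text{-a.s.}
\]
This contains~\eqref{eq: source}. The proof rests on two observations.

The first is that we never have to differentiate \(f \log g\), which is singular where \(g\) vanishes. The relative entropy is a limit of convexity gaps of \(\phi(r) = r \log r\):
\[
\cH(f \vert g) = \lim_{\theta \downarrow 0} \frac1\theta \int \big[ \theta \phi(f) + (1-\theta) \phi(g) - \phi(\theta f + (1-\theta) g) \big] \Id x .
\]
If \(f\) and \(g\) solve Fokker--Planck equations with the same diffusion, then so does their mixture. Thus we only need the entropy balance of a single solution, applied three times. After a shift of \(\phi\), this balance is available at the \(H^1\) regularity that weak solutions have by definition, and the common noise does not appear in it. The coefficients are never approximated.

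The second is that the interaction error can be estimated under \(\rho^N\) itself, with no change of measure. If the particles are revealed one at a time, the error splits into a martingale and a bias. The martingale is handled by orthogonality, and the bias by Pinsker's inequality.

Apart from textbook facts about relative entropy, we use only the finite-dimensional It\^o formula and the Fubini and dominated convergence theorems for stochastic integrals.

\subsection{Related literature}
The closest work is~\cite{Nik24}. The setting, the estimate~\eqref{eq: source} and the observation that the common noise cancels in the entropy are taken from there, but none of its results is used in our proofs. Conditional propagation of chaos for Lipschitz kernels was obtained by Coghi and Flandoli~\cite{CF16}, and fluctuations for bounded kernels are studied in~\cite{Nik25}.

The scheme of closing an entropy inequality by a law of large numbers and Gronwall's lemma is that of Jabin and Wang~\cite{JW18}. Jiang and Mo~\cite{JM26} recently applied it to bounded kernels with multiplicative noise on the torus, for a smooth and positive limit density. Lim, Lu and Nolen~\cite{LLN20} replaced the combinatorics of~\cite{JW18} by a martingale argument, which still goes through exponential moments. Up to constants, our Lemma~\ref{lem: lln} also follows from such exponential estimates. Our proof of it combines the chain rule with Pinsker's inequality for conditional laws. This device goes back to Marton~\cite{Mar86}, and Lacker~\cite{Lac23} used it in the BBGKY hierarchy.

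For deterministic equations, inequalities like our Proposition~\ref{prop: comparison} are due to Bogachev, R\"ockner and Shaposhnikov~\cite{BRS16}. The convexity gap above is the weighted Jensen--Shannon divergence~\cite{Lin91} divided by \(\theta\), and its limit is classical. Lemma~\ref{lem: balance} is an instance of the It\^o formula of Pardoux and Krylov~\cite{Kry13}. We include the usual proof by mollification.

Entropy bounds on path space can also be derived from Girsanov's theorem. See~\cite{Lac18, Jab19}, and~\cite{HSS21, Hua23} for changes of measure under common noise. To reach~\eqref{eq: source} in that way, one must first identify the given SPDE solutions with conditional laws of diffusions, for instance by the superposition theorem of~\cite{LSZ23}. Our argument does not need this step.

\smallskip
\noindent\textbf{Organization of the paper:}
Section~\ref{sec: setting} contains the equations and the assumptions. In Section~\ref{sec: balance} we derive the entropy balance of one solution. In Section~\ref{sec: relative} we compare two solutions and prove the main theorem. Section~\ref{sec: chaos} deduces conditional propagation of chaos.

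\section{Setting} \label{sec: setting}
We fix \(T>0\) and \(N \in \N\), put \(n = dN\), and write \(x = (x_1,\ldots,x_N) \in \R^{n}\) with \(x_i \in \R^d\). Integrals in \(x\) without a stated domain are over \(\R^n\).

\subsection{Probability setting}
Let \(W = (W^1,\ldots,W^{\tilde m})\) be a Brownian motion on a complete probability space \((\Omega,\cF,\P)\), and let \(\cF^W\) be its augmented filtration. The coefficients
\[
k \colon \R^d \to \R^d, \qquad \sigma \colon [0,T] \times \R^d \to \R^{d \times m}, \qquad \nu \colon [0,T] \times \R^d \to \R^{d \times \tilde m}
\]
are Borel functions, and \(\nu_1,\ldots,\nu_{\tilde m}\) denote the columns of \(\nu\). We choose a representative of \(k \in L^\infty(\R^d)\) with \(|k| \le K := \norm{k}_{L^\infty}\) everywhere, including at the origin.

\subsection{Function spaces and basic definitions}
We write \(\qv{u,\varphi}\) for the integral of \(u\varphi\), and \(H^1\) for the Sobolev space \(W^{1,2}\). The relative entropy of two probability densities is
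\begin{equation} \label{eq: def_entropy}
\cH(f \vert g) = \int \Big( f \log \frac fg - f + g \Big) \Id x \in [0,\infty].
\end{equation}
The integrand is non-negative. It is read as \(g\) where \(f=0\), and as \(+\infty\) where \(f>0=g\). By Fatou's lemma, \(\cH\) is lower semicontinuous on \(L^1 \times L^1\).

We use two standard facts, see e.g.~\cite{DE97}. The first is Pinsker's inequality
\begin{equation} \label{eq: pinsker}
\norm{f-g}_{L^1}^2 \le 2 \cH(f \vert g).
\end{equation}
For the second, let \((Z_1,\ldots,Z_N)\) have density \(f\) on \(\R^n\), and let \(\mu_j\) be the conditional density of \(Z_j\) given \(Z_1,\ldots,Z_{j-1}\). Then, for every probability density \(\mu\) on \(\R^d\), we have the chain rule
\begin{equation} \label{eq: chain}
\cH(f \vert \mu^{\otimes N}) = \sum_{j=1}^N E \, \cH(\mu_j \vert \mu).
\end{equation}
Here \(E\) is the expectation over \((Z_1,\ldots,Z_N)\), which is unrelated to \(\P\).

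\subsection{Stochastic partial differential equations}
Let \(A(t,x)\) be the block diagonal \(n \times n\) matrix with blocks \(\sigma\sigma^{\mathrm T}(t,x_i)\), and set
\[
V_l(t,x) = \big(\nu_l(t,x_1),\ldots,\nu_l(t,x_N)\big) \in \R^n, \qquad \Gamma = A + \sum_{l=1}^{\tilde m} V_l V_l^{\mathrm T}.
\]
A \emph{drift} is a bounded map \(b \colon \Omega \times [0,T] \times \R^n \to \R^n\) that is measurable for the product of the \(\cF^W\)-predictable and the Borel \(\sigma\)-algebra. Every SPDE in this paper has the form
\begin{equation} \label{eq: spde}
\Id u_t = \Big( \frac12 \sum_{p,q=1}^n \partial_p \partial_q (\Gamma_{pq} u_t) - \nabla \cdot (b u_t) \Big) \Id t - \sum_{l=1}^{\tilde m} \nabla \cdot (V_l u_t) \Id W_t^l, \qquad u_0 = \rho_0^{\otimes N}.
\end{equation}

\begin{definition} \label{def: solution}
A non-negative process \(u\) is a solution with drift \(b\) if
\begin{enumerate}[(i)]
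\item \(u\) is a bounded, continuous, \(\cF^W\)-adapted process with values in \(L^1(\R^n)\);
\item \(\int_0^T \norm{u_t}_{H^1}^2 \Id t < \infty\) almost surely;
\item for every \(\varphi = \varphi_1 \otimes \cdots \otimes \varphi_N\) with \(\varphi_i \in C_c^\infty(\R^d)\), almost surely for all \(t \in [0,T]\),
\[
\qv{u_t,\varphi} = \qv{\rho_0^{\otimes N},\varphi} + \int_0^t \qv{u_s, b \cdot \nabla \varphi + \tfrac12 \Gamma : \nabla^2 \varphi} \Id s + \sum_{l=1}^{\tilde m} \int_0^t \qv{u_s, V_l \cdot \nabla \varphi} \Id W_s^l .
\]
\end{enumerate}
\end{definition}

We always take jointly measurable versions. Every \(u_t\) is a probability density. To see this, use \(\varphi_i = \chi(\cdot/R)\) with a cut-off function \(\chi\): the integrands in (iii) are uniformly \(O(1/R)\) as \(R \to \infty\).

The three equations associated with~\eqref{eq: particles} are the following cases of~\eqref{eq: spde}.
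\begin{itemize}
\item The \emph{conditional Liouville equation} has drift \(b^N_i(x) = - \frac1N \sum_{j=1}^N k(x_i-x_j)\).
\item The \emph{stochastic Fokker--Planck equation} for \(\rho\) is the case \(N=1\) with drift \(-k*\rho_t\).
\item Given \(\rho\), the \emph{chaotic SPDE} has drift \(\bar b_i(t,x) = - (k*\rho_t)(x_i)\).
\end{itemize}

The following hypotheses are in force from now on.

\begin{assumption} \label{ass}
\begin{enumerate}
\item \(\sigma(t,\cdot)\) and \(\nu(t,\cdot)\) are bounded in \(C^1(\R^d)\), uniformly in \(t\).
\item Each \(\nu_l(t,\cdot)\) is divergence free. Hence so is each \(V_l(t,\cdot)\).
\item \(\sigma\sigma^{\mathrm T} \ge \delta I\) for some \(\delta>0\). Hence \(A \ge \delta I\).
\item \(\rho_0\) is a probability density in \(L^2(\R^d)\).
\end{enumerate}
\end{assumption}

\begin{remark}
Every solution in the sense of~\cite[Definitions 2.1--2.3]{Nik24} satisfies Definition~\ref{def: solution}, since those definitions require (ii) in expectation and (iii) for all test functions. Assumption~\ref{ass} is part of~\cite[Assumption 2.4]{Nik24}. We do not need the other hypotheses made there, namely \(k \in L^2\), a second moment of \(\rho_0\), and the vanishing of the divergences of \(\sigma\sigma^{\mathrm T}\) and \(\nu\nu^{\mathrm T}\). Like~\eqref{eq: source}, our theorem is a statement about given solutions. Their existence, which is treated in~\cite[Section 3]{Nik24}, is neither used nor reproved.
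\end{remark}

\section{Entropy balance for the stochastic PDEs} \label{sec: balance}
For \(\epsilon>0\) and \(r \ge 0\) we define the shifted entropy function
\[
\beta_\epsilon(r) = (r+\epsilon) \log(1+r/\epsilon) - r .
\]
It satisfies \(\beta_\epsilon(0) = \beta_\epsilon'(0) = 0\) and \(\beta_\epsilon''(r) = 1/(r+\epsilon)\). To a drift \(b\) we associate the bounded vector field
\[
c = b - \tfrac12 \nabla \cdot \Gamma, \qquad \text{where } (\nabla \cdot \Gamma)_p = \textstyle\sum_q \partial_q \Gamma_{pq}.
\]

\begin{lemma}[Entropy balance] \label{lem: balance}
Let \(u\) be a solution with drift \(b\), and let \(\epsilon>0\). Then, almost surely for all \(t \in [0,T]\),
\begin{equation} \label{eq: balance}
\int \beta_\epsilon(u_t) \Id x = \int \beta_\epsilon(u_0) \Id x + \int_0^t \!\! \int \frac{\nabla u \cdot ( c u - \frac12 A \nabla u)}{u+\epsilon} \Id x \Id s ,
\end{equation}
and all terms are finite.
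\end{lemma}

\begin{proof}
Write \(\beta = \beta_\epsilon\), \(Q = cu - \frac12 \Gamma \nabla u\) and \(S_l = \nabla \cdot (V_l u) = V_l \cdot \nabla u\). Almost surely, \(\nabla u\), \(Q\) and \(S_l\) belong to \(L^2([0,T] \times \R^n)\). Let \(J^\eta\) be the \(N\)-fold tensor power of a standard mollifier on \(\R^d\), and put \(v^\eta = J^\eta * v\). Testing the equation with \(J^\eta(x-\cdot)\) gives, for each \(x\),
\[
\Id u_t^\eta(x) = - \nabla \cdot Q_t^\eta(x) \Id t - \sum_l S_{l,t}^\eta(x) \Id W_t^l .
\]
The functions \(u^\eta\), \(\nabla \cdot Q^\eta\) and \(S_l^\eta\) are dominated by a constant times \((J^\eta + |\nabla J^\eta| + |\nabla^2 J^\eta|) * u\). For fixed \(\eta\), they are therefore bounded in \(L^1 \cap L^\infty\), uniformly in \((\omega,t)\). So we may apply It\^o's formula to \(\beta(u^\eta_t(x))\), integrate over a ball by the stochastic Fubini theorem for bounded integrands, and let the radius tend to infinity by dominated convergence (see~\cite[Chapter IV]{Pro05} for both). After an integration by parts we obtain
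\begin{equation} \label{eq: mollified}
\begin{split}
\int \beta(u_t^\eta) \Id x - \int \beta(u_0^\eta) \Id x
= &\int_0^t \!\! \int \frac{\nabla u^\eta \cdot Q^\eta + \frac12 \sum_l |S_l^\eta|^2}{u^\eta + \epsilon} \Id x \Id s \\
&- \sum_l \int_0^t \qv{\beta'(u^\eta), S_l^\eta} \Id W_s^l .
\end{split}
\end{equation}
We now let \(\eta \to 0\) in each term.

On the left, \(\int \beta(u_t^\eta) \Id x \to \int \beta(u_t) \Id x \in [0,\infty]\) for every \(t\). Indeed, Jensen's inequality gives the upper bound and Fatou's lemma the lower bound. At \(t=0\) the limit is finite, because \(\beta(r) \le r^2/(2\epsilon)\).

In the first term on the right, \(1/(u^\eta+\epsilon)\) converges boundedly and almost everywhere. The numerator converges in \(L^1([0,T] \times \R^n)\) to
\[
\nabla u \cdot Q + \frac12 \sum_l |V_l \cdot \nabla u|^2 = \nabla u \cdot \Big( cu - \frac12 A \nabla u \Big).
\]

Finally, whenever \(u_s \in H^1\) we have \(\beta(u_s) \in W^{1,1}\). Since \(\beta'\) is Lipschitz and \(V_l\) is divergence free,
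\[
\qv{\beta'(u_s^\eta), S_{l,s}^\eta} \longrightarrow \qv{\beta'(u_s), S_{l,s}} = \int V_l \cdot \nabla \beta(u_s) \Id x = 0 .
\]
As \(\beta'(r) = \log(1+r/\epsilon) \le \sqrt{r/\epsilon}\) and \(u_s^\eta\) has mass one, the left-hand side is bounded in modulus by \(\epsilon^{-1/2} \norm{S_{l,s}}_{L^2}\), which is square integrable in \(s\). Hence the quadratic variations of the stochastic integrals in~\eqref{eq: mollified} tend to zero almost surely. Along a subsequence, the integrals themselves tend to zero almost surely and uniformly in \(t\).
\end{proof}

The same identity supplies the regularity needed to take tensor powers.

\begin{lemma} \label{lem: tensor}
If \(\rho\) solves the stochastic Fokker--Planck equation, then its tensor power \(\rho^{\otimes N}\) solves the chaotic SPDE.
\end{lemma}

\begin{proof}
Property (i) of Definition~\ref{def: solution} is clear. For (ii), multiply~\eqref{eq: balance} for \(\rho\) by \(\epsilon\), discard the term containing \(A\), and let \(\epsilon \to \infty\) along the integers. Since \(\epsilon \beta_\epsilon'' \uparrow 1\), we have \(\epsilon \beta_\epsilon(r) \uparrow r^2/2\), and so
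\[
\sup_{0 \le t \le T} \norm{\rho_t}_{L^2}^2 \le \norm{\rho_0}_{L^2}^2 + 2 \norm{c}_{L^\infty} \int_0^T \norm{\rho_s}_{H^1}^2 \Id s < \infty, \quad \P\text{-a.s.}
\]
Now (ii) follows from \(\lVert \rho_t^{\otimes N} \rVert_{H^1}^2 \le N \norm{\rho_t}_{L^2}^{2(N-1)} \norm{\rho_t}_{H^1}^2\).

For (iii), apply It\^o's product rule to \(\qv{\rho_t^{\otimes N},\varphi} = \prod_i \qv{\rho_t,\varphi_i}\). The differentials of the single factors produce the terms with \(\bar b\), with \(V_l\), and with the diagonal blocks of \(\Gamma\). For \(i \ne j\), the covariations \(\sum_l \qv{\rho_t, \nu_l \cdot \nabla \varphi_i} \qv{\rho_t, \nu_l \cdot \nabla \varphi_j} \Id t\) produce the off-diagonal blocks \(\nu(t,x_i) \nu(t,x_j)^{\mathrm T}\).
\end{proof}

\section{Relative entropy for weak solutions} \label{sec: relative}
We first compare two solutions with arbitrary drifts.

\begin{proposition} \label{prop: comparison}
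Let \(f\) and \(g\) be solutions with drifts \(b\) and \(\tilde b\). Then, almost surely for all \(t \in [0,T]\),
\begin{equation} \label{eq: comparison}
\cH(f_t \vert g_t) \le \frac{1}{2\delta} \int_0^t \!\! \int |b - \tilde b|^2 f \Id x \Id s .
\end{equation}
In particular, there is at most one solution with a given drift.
\end{proposition}

\begin{proof}
Let \(\theta, \epsilon \in \{\frac12,\frac13,\ldots\}\), so that one null set serves for all parameters. The mixture \(h = \theta f + (1-\theta) g\) is a solution with the drift \((\theta f b + (1-\theta) g \tilde b)/h\), which we set to zero where \(h=0\). Put
\[
F = f+\epsilon, \qquad G = g+\epsilon, \qquad M = \theta F + (1-\theta) G = h+\epsilon, \qquad w = (1-\theta) \frac{FG}{M}.
\]
Note that \(w \le \min(F, G/\theta)\). The function \(\beta_\epsilon(r)\) differs from \((r+\epsilon)\log(r+\epsilon)\) by an affine function of \(r\). Together with convexity, this gives
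\[
D_{\theta,\epsilon} := \frac{\theta \beta_\epsilon(f) + (1-\theta) \beta_\epsilon(g) - \beta_\epsilon(h)}{\theta}
= \frac{\theta F \log F + (1-\theta) G \log G - M \log M}{\theta} \ge 0 .
\]

We apply Lemma~\ref{lem: balance} to \(f\), \(g\) and \(h\). The initial terms cancel. To combine the three integrands we use that, for all \(p,q,p',q' \in \R^n\),
\begin{align*}
&\theta \frac{p \cdot p'}{F} + (1-\theta) \frac{q \cdot q'}{G} - \frac{(\theta p + (1-\theta) q) \cdot (\theta p' + (1-\theta) q')}{M} \\
&\qquad = \theta w \Big( \frac pF - \frac qG \Big) \cdot \Big( \frac{p'}F - \frac{q'}G \Big).
\end{align*}
This is the covariance formula for a two-point distribution with weights \(\theta F/M\) and \((1-\theta)G/M\). We take \(p = \nabla f\), \(q = \nabla g\), \(p' = cf - \frac12 A \nabla f\) and \(q' = \tilde c g - \frac12 A \nabla g\). With
\[
\xi = \frac{\nabla f}{F} - \frac{\nabla g}{G}, \qquad v = c \frac fF - \tilde c \frac gG ,
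\]
we find
\begin{equation} \label{eq: gap}
\int D_{\theta,\epsilon}(t) \Id x = \int_0^t \!\! \int w \, \xi \cdot \Big( v - \frac12 A \xi \Big) \Id x \Id s
\le \frac1{2\delta} \int_0^t \!\! \int w |v|^2 \Id x \Id s ,
\end{equation}
where we used \(A \ge \delta I\) and Young's inequality.

Let \(\epsilon \to 0\) on the right of~\eqref{eq: gap}. The integrand has the integrable majorant
\[
w |v|^2 \le 2 \norm{c}_{L^\infty}^2 f + 2 \norm{\tilde c}_{L^\infty}^2 g/\theta .
\]
Where \(fg>0\), we have \(v \to c - \tilde c = b - \tilde b\) and \(w \le F \to f\). Where \(fg=0\), we have \(w \to 0\) while \(v\) stays bounded. By the reverse Fatou lemma, the upper limit is at most the right-hand side of~\eqref{eq: comparison}.

On the left of~\eqref{eq: gap} we have, pointwise,
\[
\lim_{\theta \to 0} \lim_{\epsilon \to 0} D_{\theta,\epsilon} = \lim_{\theta \to 0} \frac{\theta f \log f + (1-\theta) g \log g - h \log h}{\theta} = f \log \frac fg - f + g .
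\]
For \(g>0\) this is a derivative at \(\theta=0\). For \(g=0\) the quotient equals \(-f \log \theta\), in agreement with the conventions in~\eqref{eq: def_entropy}. Since \(D_{\theta,\epsilon} \ge 0\), two applications of Fatou's lemma finish the proof.
\end{proof}

It remains to bound the difference of the drifts by the entropy. The next lemma concerns two fixed densities and does not involve the noise.

\begin{lemma}[Law of large numbers] \label{lem: lln}
Let \(f\) and \(\mu\) be probability densities on \(\R^{dN}\) and \(\R^d\), respectively. Then, for every \(i \le N\),
\[
\int \bigg| \frac1N \sum_{j=1}^N k(x_i-x_j) - (k*\mu)(x_i) \bigg|^2 f(x) \Id x \le \frac{4K^2}{N} \big( 2 + \cH(f \vert \mu^{\otimes N}) \big).
\]
\end{lemma}

\begin{proof}
Relabelling the coordinates does not change the entropy, so we may take \(i=1\). Let \(Z_j\) and \(\mu_j\) be as in~\eqref{eq: chain}. We decompose
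\[
\sum_{j=1}^N \big( k(Z_1-Z_j) - (k*\mu)(Z_1) \big) = \sum_{j=1}^N Y_j + \sum_{j=2}^N R_j ,
\]
where \(Y_1 = k(0) - (k*\mu)(Z_1)\) and, for \(j \ge 2\),
\[
Y_j = k(Z_1-Z_j) - (k*\mu_j)(Z_1), \qquad R_j = \big(k*(\mu_j-\mu)\big)(Z_1).
\]
Each \(Y_j\) is a function of \(Z_1,\ldots,Z_j\) bounded by \(2K\), and \(E(Y_j \vert Z_1,\ldots,Z_{j-1}) = 0\) for \(j \ge 2\). Hence the \(Y_j\) are orthogonal and \(E |\sum_j Y_j|^2 \le 4NK^2\).

By~\eqref{eq: pinsker} we have \(|R_j|^2 \le K^2 \norm{\mu_j-\mu}_{L^1}^2 \le 2K^2 \cH(\mu_j \vert \mu)\). The Cauchy--Schwarz inequality and~\eqref{eq: chain} then give \(E |\sum_j R_j|^2 \le 2NK^2 \cH(f \vert \mu^{\otimes N})\). We conclude by using \(|y+r|^2 \le 2|y|^2 + 2|r|^2\) and dividing by \(N^2\).
\end{proof}

By Lemma~\ref{lem: tensor} and Proposition~\ref{prop: comparison}, the tensor power of \(\rho\) is the only solution of the chaotic SPDE. The symbol \(\rho^{\otimes N}\) may therefore stand for either.

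\begin{theorem} \label{thm: main}
Let \(k \in L^\infty(\R^d)\) and let Assumption~\ref{ass} hold. Let \(\rho^N\) solve the conditional Liouville equation, let \(\rho\) solve the stochastic Fokker--Planck equation, and let \(\rho^{\otimes N}\) solve the associated chaotic SPDE. Then, almost surely for all \(t \in [0,T]\),
\[
\cH(\rho_t^N \vert \rho_t^{\otimes N}) \le 2 \big( e^{2K^2 t/\delta} - 1 \big), \qquad K = \norm{k}_{L^\infty}.
\]
In particular, for every \(N \in \N\),
\[
\E \Big( \sup_{0 \le t \le T} \cH(\rho_t^N \vert \rho_t^{\otimes N}) \Big) \le 2 \big( e^{2K^2 T/\delta} - 1 \big).
\]
\end{theorem}

\begin{proof}
Fix \(\omega\) outside a null set and define the Lipschitz function
\[
y(t) = \frac1{2\delta} \int_0^t \!\! \int |b^N - \bar b|^2 \rho_s^N \Id x \Id s .
\]
Proposition~\ref{prop: comparison} gives \(\cH(\rho_t^N \vert \rho_t^{\otimes N}) \le y(t)\) for all \(t\). Apply Lemma~\ref{lem: lln} with \(f = \rho_t^N\) and \(\mu = \rho_t\), and sum over \(i\). For almost every \(t\) this yields
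\[
y'(t) \le \frac{2K^2}{\delta} \big( 2 + \cH(\rho_t^N \vert \rho_t^{\otimes N}) \big) \le \frac{2K^2}{\delta} \big( 2 + y(t) \big).
\]
Since \(y(0)=0\), Gronwall's lemma gives \(2 + y(t) \le 2 e^{2K^2 t/\delta}\). Finally, the entropy is lower semicontinuous in \(t\). Its supremum can thus be taken over rational times, and is measurable.
\end{proof}

\section{Conditional propagation of chaos} \label{sec: chaos}
We finish with the consequences for marginals and for empirical averages. Let \(\rho_t^{r,N}\) denote the marginal of \(\rho_t^N\) in the first \(r\) particles.

\begin{corollary}
In the setting of Theorem~\ref{thm: main}, let \(r \le N\) and let \(\varphi \colon \R^d \to \R\) be Borel with \(|\varphi| \le 1\). Then, almost surely for all \(t \in [0,T]\),
\begin{align*}
\lVert \rho_t^{r,N} - \rho_t^{\otimes r} \rVert_{L^1(\R^{dr})}^2 &\le \frac{4r}{N} \big( e^{2K^2 t/\delta} - 1 \big), \\
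\int \bigg| \frac1N \sum_{j=1}^N \varphi(x_j) - \qv{\rho_t,\varphi} \bigg|^2 \rho_t^N(x) \Id x &\le \frac{8}{N} \, e^{2K^2 t/\delta} .
\end{align*}
\end{corollary}

\begin{proof}
The conditional Liouville equation is invariant under permutations of the particles. By uniqueness, \(\rho_t^N\) is symmetric. For a symmetric density, the terms of~\eqref{eq: chain} are non-decreasing in \(j\), because \(\cH(\cdot \vert \mu)\) is convex. Hence
\[
\cH(\rho_t^{r,N} \vert \rho_t^{\otimes r}) \le \frac rN \cH(\rho_t^N \vert \rho_t^{\otimes N}),
\]
and the first bound follows from~\eqref{eq: pinsker} and Theorem~\ref{thm: main}.

The proof of Lemma~\ref{lem: lln} is unchanged if \(k(x_i-x_j)\) is replaced by \(\varphi(x_j)\) and \(K\) by one. Together with Theorem~\ref{thm: main}, this gives the second bound.
\end{proof}

\end{document}
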